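# Sharp limits on quantum speedups in exciton transport modeled by quantum stochastic walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether coherence speeds up exciton transport in photosynthesis is a long-standing question. Dudhe, Sahoo and Benjamin simulated the Fenna-Matthews-Olson (FMO) complex with a quantum stochastic walk of mixing parameter $\omega$. They reported a speedup with pure dephasing and none with incoherent scattering. We determine how large the speedup of the site-averaged transfer time can be on any network. With incoherent scattering, its supremum relative to the classical random walk is exactly $\omega+(1-\omega)^2/\omega$, so a speedup is possible only for $\omega<1/2$. With pure dephasing, it grows linearly with the number of sites. Relative to Förster-type hopping in the same environment, it is exactly $(\beta/2+\sqrt{1+\beta^2/4})^2$, where $\beta$ measures coupling against decoherence. For FMO itself, we prove that none of the schemes beats the classical walk, although the pure dephasing localization time diverges as $\omega\to1$.

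## I. Introduction

Light absorbed by a photosynthetic antenna creates an exciton, which must cross a network of chromophores to reach a reaction center. A quantum walk can spread ballistically, whereas a classical walk diffuses, so coherence might shorten this journey.

Hoyer, Sarovar and Whaley [1] tested this idea for FMO and found that super-diffusive spreading ends after about 70 fs. Dudhe, Sahoo and Benjamin [2] computed this localization time for three versions of the quantum stochastic walk (QSW) [3,4]. It increased with $\omega$ under pure dephasing, which they read as a speedup. It decreased in the two schemes with incoherent scattering. Related walks have been studied, largely numerically, on particular families of networks [5,6]. Mean square displacement and arrival time can also give different verdicts on a quantum advantage [7].

A second line of work compares the quantum dynamics with classical hopping at Förster-type rates [8–11]. The closest rigorous result we know is Moser's [12]. For real couplings and no trap, he bounds the relative error in the relaxation time by a network-dependent constant times the ratio of coupling to dephasing, provided this ratio is small enough.

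Our aim is to replace these examples and perturbative estimates by optimal bounds for all networks.

- Theorem 1 gives a general form of the distinction observed in Ref. [2]: only pure dephasing allows a speedup that grows with the network.
- Theorem 2 extends Moser's estimate to every coupling strength, includes traps, and gives the best constant for transfer times.
- Theorem 3 shows that FMO does not realize the speedup, and that its growing localization time accompanies slow transport.

Sections II and III define the models. Section IV presents the results and Section V discusses them. The Appendix contains the extremal networks and the FMO calculations. No simulation is used.

## II. Quantum Stochastic Walk

Let $H$ be a Hamiltonian on $N\ge2$ sites and put $w_{ij}=|H_{ij}|$ for $i\ne j$. Pairs with $w_{ij}>0$ are called edges, and we assume that they form a connected graph. For $0<\omega<1$, the QSW is

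$$
\dot\rho=-(1-\omega)\,\mathrm i[H,\rho]+\omega\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big). \tag{1}
$$

The three schemes of Ref. [2] use the following Lindblad operators:

- *Pure dephasing:* $\sqrt{|H_{ii}|}\,|i\rangle\langle i|$.
- *Only incoherence:* $\sqrt{w_{ij}}\,|i\rangle\langle j|$ for $i\ne j$.
- *Dephasing with incoherence:* both sets.

In each scheme, an operator $\sqrt\alpha\,|\mathrm{sink}\rangle\langle r|$ drains one site $r$.

On the $N$ sites, Eq. (1) takes the form $\dot\rho=-\mathcal L\rho$ with $\mathcal L=\mathrm i[h,\cdot]+\mathcal D$, where

$$
(\mathcal DX)_{ii}=\kappa_iX_{ii}+\sum_jc_{ij}(X_{ii}-X_{jj}),\qquad
(\mathcal DX)_{ij}=\Gamma_{ij}X_{ij}\quad(i\ne j). \tag{2}
$$

Here $\Gamma_{ij}=(g_i+g_j)/2$ and $g_i=\gamma_i+\kappa_i+\sum_jc_{ij}$. For the QSW, $h=(1-\omega)H$ and $\kappa_i=\omega\alpha\delta_{ir}$. Depending on the scheme, $c_{ij}$ is $\omega w_{ij}$ or $0$, and $\gamma_i$ is $\omega|H_{ii}|$ or $0$.

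We also use Eq. (2) with arbitrary nonnegative rates $c_{ij}=c_{ji}$, $\gamma_i$ and $\kappa_i$. This includes the Haken-Strobl model with traps and recombination. Throughout, all $\Gamma_{ij}$ and at least one $\kappa_i$ are positive.

Hermitian matrices carry the real inner product $\langle X,Y\rangle=\operatorname{Tr}XY$. For this product, $\mathcal D$ is positive semidefinite and $\mathrm i[h,\cdot]$ is antisymmetric. A nondecaying mode of $\mathcal L$ would have to be diagonal, commute with $h$ and vanish at a trap. Connectivity excludes this, so $\mathcal L^{-1}=\int_0^\infty e^{-\mathcal Lt}dt$.

We identify real vectors with diagonal matrices and define

$$
G_{ij}=\big(\mathcal L^{-1}|j\rangle\langle j|\big)_{ii}\ge0,\qquad G[p]=p^{\mathsf T}Gp .
$$

Thus $G_{ij}$ is the mean time spent at $i$ after starting at $j$. The mean transfer time from site $j$, and its average over sites, are

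$$
T_j=\sum_iG_{ij},\qquad T=G[\mathbf 1]/N .
$$

For real $h$, transposition turns $\mathcal L$ into $\mathcal L^\dagger$, so $G$ is symmetric.

## III. Modeling exciton transport in FMO complex

### A. Two classical models

The first benchmark is the classical random walk (CRW) with hopping rates $w_{ij}$ and sink rate $\alpha$. It is the $\omega=1$ limit of both incoherent schemes. We write $T^{\rm cl}$ for its transfer time and call $S=T^{\rm cl}/T$ the speedup.

The second is the hopping model of Refs. [8,9]. It has the same loss rates $\kappa_i$ as the quantum model, and hopping rates

$$
k_{ij}=c_{ij}+\frac{2|h_{ij}|^2\,\Gamma_{ij}}{\Gamma_{ij}^2+(h_{ii}-h_{jj})^2}. \tag{3}
$$

Its quantities carry the label $F$. Note that $\Gamma_{ij}$ includes broadening by the trap, which matters even for two sites [11].

### B. Modeling FMO using QSW

As in Ref. [2], we take $r=3$, $\alpha=100$ and the Hamiltonian [13]

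$$
H=\begin{pmatrix}
200&-96&5&-4.4&4.7&-12.6&-6.2\\
-96&320&33.1&6.8&4.5&7.4&-0.3\\
5&33.1&0&-51.1&0.8&-8.4&7.6\\
-4.4&6.8&-51.1&110&-76.6&-14.2&-67\\
4.7&4.5&0.8&-76.6&270&78.3&-0.1\\
-12.6&7.4&-8.4&-14.2&78.3&420&38.3\\
-6.2&-0.3&7.6&-67&-0.1&38.3&230
\end{pmatrix}.
$$

Energies are in cm$^{-1}$, so the unit of time is 5.309 ps.

The distances from the initial site 6 are $x=(5,4,3,2,1,0,1)$, and the sink is at distance 3. With $m(t)=\langle x^2\rangle$, the spreading exponent and the localization time are

$$
b(t)=t\,m'(t)/m(t),\qquad t_{loc}=\inf\{t>0:b(t)<1\}.
$$

## IV. Results

### A. Site population

We first bound the time-integrated populations. Define

$$
\|X\|^2=\sum_{i\ne j}\Gamma_{ij}|X_{ij}|^2,\qquad
\|X\|_*^2=\sum_{i\ne j}\frac{|X_{ij}|^2}{\Gamma_{ij}},
$$

$$
\mathcal E(f)=\sum_{i<j}c_{ij}(f_i-f_j)^2+\sum_i\kappa_if_i^2,\qquad
\mathcal Q(f)=\mathcal E(f)+\sum_{i<j}\frac{2|h_{ij}|^2}{\Gamma_{ij}}(f_i-f_j)^2 .
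$$

Let $X$ solve $\mathcal LX=p$ or $\mathcal L^\dagger X=p$, and let $\xi$ be its diagonal. By antisymmetry of the commutator,

$$
G[p]=\langle X,p\rangle=\langle X,\mathcal DX\rangle=\mathcal E(\xi)+\|X\|^2. \tag{4}
$$

The following lemma adapts the Dirichlet and Thomson principles for nonreversible Markov chains [14].

**Lemma 1.**

(a) For real vectors $p$ and $f$, we have $G[p]\ge2p\cdot f-\mathcal Q(f)$.

(b) Let $z$ be a real vector and $A$ a real antisymmetric matrix. Assume that $h$ is real or $A=0$. If $p_i=(\mathcal Dz)_i+2\sum_jh_{ij}A_{ij}$, then

$$G[p]\le\mathcal E(z)+\|A\|^2+\|[A,h]\|_*^2 .$$

*Proof.* Let $\mathcal LX=p$. By Cauchy-Schwarz and Eq. (4),

$$p\cdot f=\langle X,\mathcal Df-\mathrm i[h,f]\rangle\le\sqrt{G[p]\,\mathcal Q(f)},$$

which gives (a).

For (b), put $Z=\mathrm iA$ and let $R$ be the off-diagonal part of $\mathrm i[h,Z]=[A,h]$. Then $p=\mathcal Dz+\mathrm i[h,Z]-R$. Moreover,

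$$\langle X,\mathrm i[h,Z]\rangle=\langle\mathcal DX-p,Z\rangle=\langle X,\mathcal DZ\rangle .$$

Hence $G[p]=\langle X,\mathcal Dz+\mathcal DZ-R\rangle$, and Cauchy-Schwarz gives $G[p]\le\mathcal E(z)+\|\mathcal DZ-R\|_*^2$. The cross term vanishes because $\mathcal DZ$ is imaginary and $R$ is real. ∎

For the QSW, take $f$ in the span of $\mathbf 1$ and a nonzero vector $u$ with $u_r=0$. Optimizing (a) gives

$$
G[p]\ge\frac{(\sum_ip_i)^2}{\omega\alpha}+\frac{(p\cdot u)^2}{\mathcal Q(u)}. \tag{5}
$$

In particular, $T\ge N/(\omega\alpha)$.

### B. Speedup over the classical random walk

**Theorem 1.** Fix $0<\omega<1$.

(a) For both incoherent schemes, on every network,

$$
\omega\le S\le S_*(\omega):=\omega+\frac{(1-\omega)^2}{\omega}.
$$

Both bounds are optimal. In particular, some network has $S>1$ if and only if $\omega<1/2$.

(b) For pure dephasing, the supremum over all $N$-site networks satisfies

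$$
\tfrac18(1-\omega)(N-1)\le\sup S\le\omega+2(1-\omega)(N-1).
$$

*Proof.* Let $f_i=T_i^{\rm cl}$, so that

$$\sum_jw_{ij}(f_i-f_j)+\alpha\delta_{ir}f_i=1 .$$

Regard the link to the sink as an extra edge of weight $\alpha$, with $f=0$ at the sink. Orient each edge $e=(i\to j)$ so that its current $J_e=w_e(f_i-f_j)$ is nonnegative. The outflow $O_i$ and inflow $I_i$ at each site then satisfy $O_i-I_i=1$. Also,

$$
\sum_eJ_e^2/w_e=\sum_if_i=NT^{\rm cl}.
$$

*(a)* Lemma 1(b) with $z=f/\omega$ and $A=0$ gives $T\le T^{\rm cl}/\omega$.

For the other bound, let $D_i=\sum_{e\ni i}w_e$. The key step is the flow inequality

$$
\sum_{e=(i\to j),\ j\ne\rm sink}\frac{4J_e^2}{D_i+D_j}\le\sum_e\frac{J_e^2}{w_e}. \tag{6}
$$

To prove it, discard edges with zero current from the sums and put $F_i=O_i+I_i$. On an edge $i\to j$ between two sites,

$$F_i+F_j=(2O_i-1)+(2I_j+1)\ge4\sqrt{O_iI_j}.$$

Cauchy-Schwarz therefore gives

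$$
\frac{4J_e^2}{D_i+D_j}
\le\frac{4J_e^2}{(F_i+F_j)^2}\Big(\frac{F_i^2}{D_i}+\frac{F_j^2}{D_j}\Big)
\le\frac{J_e^2}{4O_iI_j}\Big(\frac{F_i^2}{D_i}+\frac{F_j^2}{D_j}\Big).
$$

Since $J_e\le I_j$, the coefficients $J_e^2/(4O_iI_j)$ sum to at most $1/4$ over the edges leaving any site. Since $J_e\le O_i$, the same holds for the edges entering any site. The left side of Eq. (6) is thus at most

$$
\frac12\sum_i\frac{F_i^2}{D_i}\le\frac12\sum_i\sum_{e\ni i}\frac{J_e^2}{w_e}\le\sum_e\frac{J_e^2}{w_e},
$$

as claimed.

In both incoherent schemes, $\Gamma_{ij}\ge\omega(D_i+D_j)/2$ and $\mathcal E(f)=\omega NT^{\rm cl}$. Equation (6) then gives $\mathcal Q(f)\le S_*NT^{\rm cl}$. Lemma 1(a), applied to $f/S_*$, yields $T\ge T^{\rm cl}/S_*$.

*(b)* We use a bottleneck argument, in the spirit of the conductance bound of Aharonov et al. [15]. Start from $\rho(0)=\mathbf 1/N$. The evolution preserves positivity and $\mathcal L\mathbf 1\ge0$, so $0\le\rho(t)\le\mathbf 1/N$. Hence $|\rho_{ij}|\le1/(2N)$ for $i\ne j$.

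The equation for $f$ shows that its only minimum is at $r$, and that $f_r=N/\alpha$. Relabel the sites so that $f_1\ge\dots\ge f_N$, and let $W_k=\sum_{i\le k<j}w_{ij}$.

For $k<N$, the population of the first $k$ sites starts at $k/N$. It falls at a rate of at most $(1-\omega)W_k/N$. Integrating over time gives

$$T\ge\frac{k^2}{2N(1-\omega)W_k}.$$

The classical current out of these sites equals $k$, so $f_k-f_{k+1}\le k/W_k$. Therefore

$$
T^{\rm cl}=\frac N\alpha+\frac1N\sum_{k<N}k(f_k-f_{k+1})\le\omega T+2(1-\omega)(N-1)T .
$$

Appendix A proves optimality in (a) and the lower bound in (b). ∎

Ref. [2] associates 77 K and 300 K with $\omega=0.19$ and $0.45$. At these values, $S_*\approx3.64$ and $1.12$, whatever the size of the network.

### C. Speedup over Förster hopping

Let $V$ be the off-diagonal part of $h$, and let $P$ delete the diagonal of a matrix. The antisymmetric map $\mathcal BX=P\,\mathrm i[V,PX]$ transfers coherence between different pairs of sites. Define

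$$
\beta=\max\big\{\|\mathcal BZ\|_*:\ Z\text{ Hermitian and supported on edges},\ \|Z\|=1\big\}.
$$

This number does not involve the detunings $h_{ii}-h_{jj}$. It satisfies

$$
\beta\le\frac{\lambda_{\max}(V)-\lambda_{\min}(V)}{\min\Gamma_{ij}}. \tag{7}
$$

**Theorem 2.** For every model of the form (2) and every real $p\ne0$,

$$
\frac1\Phi\le\frac{G_F[p]}{G[p]}\le\Phi,\qquad
\Phi=\Big(\frac\beta2+\sqrt{1+\frac{\beta^2}4}\Big)^2 .
$$

In particular, $1/\Phi\le T_F/T\le\Phi$. If the graph has no triangles, $\Phi$ can be replaced by $1+\beta^2$. For every prescribed upper bound on $\beta$, all four bounds on $T_F/T$ are optimal, already on four sites.

*Proof.* Put $\mathcal L_F=\mathcal L-\mathcal B$. It has the same symmetric part as $\mathcal L$ and is invertible for the same reason.

Let $\mathcal L_FZ=q$ with $q$ diagonal, and let $z$ be the diagonal of $Z$. The off-diagonal equations give

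$$
Z_{ij}=\frac{\mathrm ih_{ij}(z_i-z_j)}{\Gamma_{ij}+\mathrm i(h_{ii}-h_{jj})}.
$$

The diagonal equations then become $\kappa_iz_i+\sum_jk_{ij}(z_i-z_j)=q_i$. So $z=G_Fq$, and $PZ$ is supported on edges. As in Eq. (4), $\|Z\|^2\le G_F[q]$.

Now let $\mathcal L^\dagger X=p$. Then

$$p^{\mathsf T}(G_F-G)q=\langle\mathcal L^\dagger X,Z\rangle-\langle X,\mathcal L_FZ\rangle=\langle X,\mathcal BZ\rangle,$$

and hence

$$
|p^{\mathsf T}(G_F-G)q|\le\beta\|X\|\|Z\|\le\beta\sqrt{G[p]\,G_F[q]}. \tag{8}
$$

Take $q=p$ and $\theta=\sqrt{G_F[p]/G[p]}$. Equation (8) reads $|\theta-1/\theta|\le\beta$, which is the stated bound.

Suppose next that there are no triangles. Split $PX=X_1+X_2$ into its parts on edges and on non-edges. Adjacent sites have no common neighbor, so $\mathcal BZ$ is supported on non-edges. We may therefore replace $\|X\|$ by $\|X_2\|$ in Eq. (8).

The identity $\langle X_2,\mathcal L^\dagger X\rangle=0$ gives

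$$\|X_2\|^2=\langle X_2,\mathcal BX_1\rangle\le\beta\|X_2\|\|X_1\| .$$

Thus $\|X_2\|\le\beta\|X\|/\sqrt{1+\beta^2}$, and so $|\theta-1/\theta|\le\beta^2/\sqrt{1+\beta^2}$. This is equivalent to $(1+\beta^2)^{-1}\le\theta^2\le1+\beta^2$. Optimality is proved in Appendix B. ∎

To reach Moser's setting, take $p$ and $q$ with zero sum and let the loss rates tend to zero. Equation (8) then bounds the relative error $\|G-G_F\|_{\rm op}/\|G_F\|_{\rm op}$ on such vectors by $\beta\sqrt\Phi=\Phi-1$, with no smallness condition.

### D. Mean square displacement

The same constants control spreading on every time scale. Set all $\kappa_i=s>0$ and assign arbitrary positions $x_i$ to the sites. The quantity

$$\bar m(s)=\frac sN\sum_{ij}G_{ij}(x_i-x_j)^2$$

is the mean square displacement without a sink, averaged over the initial site and over an exponentially distributed time of mean $1/s$. Define $\bar m_F(s)$ in the same way from Eq. (3).

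**Corollary.** The ratio $\bar m(s)/\bar m_F(s)$ obeys the bounds of Theorem 2. On a nearest-neighbor chain with couplings $|h_{i,i+1}|\le J$, uniform dephasing $\gamma$ and $c_{ij}=0$, the two differ by a factor of at most $1+4J^2/\gamma^2$, for any length and any site energies.

*Proof.* The matrix $sG$ is doubly stochastic, so $\bar m=(2s/N)(|x|^2/s-G[x])$. In Eq. (4) with $p=x$,

$$\mathcal E(\xi)\ge s|\xi|^2\ge2G[x]-|x|^2/s .$$

Hence $\|X\|^2\le N\bar m/(2s)$, and likewise $\|Z\|^2\le N\bar m_F/(2s)$. The first inequality in Eq. (8) becomes $|\bar m-\bar m_F|\le\beta\sqrt{\bar m\,\bar m_F}$. The refinement without triangles carries over unchanged.

On the chain, $\mathcal BZ$ is supported on second neighbors, with $|(\mathcal BZ)_{k,k+2}|\le J(|Z_{k,k+1}|+|Z_{k+1,k+2}|)$. Thus $\beta\le2J/\gamma$. ∎

### E. Transfer time and localization time in FMO

**Theorem 3.** For the model of Section III B, the following hold.

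(a) All three schemes have $T>T^{\rm cl}$ for every $0<\omega<1$. For $\omega\ge0.43$, pure dephasing has the largest $T$ of the three.

(b) From site 6, the CRW has $T_6^{\rm cl}\le0.142$, which is under 0.76 ps. With pure dephasing,

$$
T_6\ge\frac{0.043}\omega+\frac{0.11\,\omega}{(1-\omega)^2}\ge0.21,
$$

which is over 1.11 ps.

(c) With pure dephasing, $t_{loc}=\Theta\big((1-\omega)^{-2}\big)$ as $\omega\to1$.

(d) In both incoherent schemes, $t_{loc}>0$ for $\omega<\omega_c$ and $t_{loc}=0$ for $\omega>\omega_c$, where $\omega_c=0.361\ldots$

The proofs are in Appendices C and D. The divergence in (c) is a Zeno effect. As $\omega\to1$, the dynamics becomes classical hopping at rates proportional to $(1-\omega)^2$. This hopping process itself has $b>1$ at first, and slowing it down stretches that transient.

For the incoherent schemes at $\omega=0.45$, Ref. [2] reports $t_{loc}\approx16$–17 fs, whereas (d) gives zero. The code printed there assigns the time $n$ fs to the state at $n-1$ fs. This raises the exponent at short times and may explain the difference.

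## V. Discussion and Conclusion

Table I compares the schemes.

**Table I.** Speedup over the CRW, and localization time.

| | Pure dephasing | Either incoherent scheme |
|---|---|---|
| Largest speedup over all networks | $\Theta(N)$ at fixed $\omega$ | $\omega+(1-\omega)^2/\omega$ |
| Speedup possible for | every $\omega$ | $\omega<1/2$ |
| Speedup in FMO | none | none |
| $t_{loc}$ in FMO | diverges as $\omega\to1$ | zero for $\omega>0.361\ldots$ |

Pure dephasing is special, as Ref. [2] suggested. In the incoherent schemes, every coupling brings a proportional amount of decoherence, which caps the gain. With pure dephasing, decoherence can be weak compared with the couplings. Theorem 2 shows that this is the only way to gain much over Förster hopping within Eq. (2): large size or strong disorder does not suffice.

The results have the following limits. Equation (2) is Markovian and has no thermal bias toward low energies. The ratio bounds on transfer times concern the average over initial sites, and for a single initial site Eq. (8) gives only an additive bound. The comparison of FMO with the CRW includes the factor $\omega$ that Eq. (1) places on the sink rate. Finally, the best constant in Theorem 1(b) remains open.

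## VI. Appendix

### A. Extremal networks for Theorem 1

As $\alpha\to0$ on a fixed network, $T^{\rm cl}=N/\alpha+O(1)$ while $T\ge N/(\omega\alpha)$. So the lower bound $\omega$ in (a) is optimal.

For the remaining claims, take a uniform chain with coupling $w$ and $r=N$. Put $\Sigma=\sum_{k<N}k^2$. Bond $(k,k+1)$ carries classical current $k$, so $NT^{\rm cl}=\Sigma/w+N^2/\alpha$.

*Incoherent schemes.* Let $w=\alpha=1$ and $H_{kk}=0$, so that $\omega\le\Gamma_{ij}\le2\omega$. In Lemma 1(b), take $A$ supported on the bonds, with

$$
A_{k,k+1}=\frac{(1-\omega)k}{2\omega S_*},\qquad z_k-z_{k+1}=\frac k{S_*},\qquad z_N=\frac N\omega .
$$

Then $p=\mathbf 1$ and $\mathcal E(z)+\|A\|^2\le\Sigma/S_*+N^2/\omega$. Off the diagonal, $[A,h]$ has only second-neighbor entries, and they are bounded independently of $N$. Hence $NT\le\Sigma/S_*+O(N^2)$. Since $\Sigma\sim N^3/3$, we get $S\to S_*$.

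*Pure dephasing.* Let $w=1/(1-\omega)$, $H_{kk}=2/(\omega N)$ and $\alpha=2/\omega$. Take $A_{k,k+1}=k/2$ and $z=(0,\dots,0,N/2)$. Again $p=\mathbf 1$, and the second-neighbor entries of $[A,h]$ equal $-1/2$.

The three terms in Lemma 1(b) are at most $N^2/2$, $5N^2/6$ and $N^2/4$, so $T\le2N$. Since $T^{\rm cl}\ge(1-\omega)N(N-1)/4$, we get $S\ge(1-\omega)(N-1)/8$.

### B. Extremal networks for Theorem 2

Take two dimers $L$ and $R$, each with nonzero internal coupling, and the real Hamiltonian

$$h=\begin{pmatrix}h_L&\epsilon U\\ \epsilon U^{\mathsf T}&h_R\end{pmatrix}.$$

Set $\gamma_i=1$ on $L$, $\kappa_i=1$ on $R$, and all other rates to zero. Every $\Gamma_{ij}$ then equals 1. Define $MY=h_LY-Yh_R$ and

$$
\nu=\operatorname{Tr}\big[U^{\mathsf T}(1+M^2)^{-1}U\big],\qquad
\nu_F=\sum_{i\in L,\,j\in R}\frac{U_{ij}^2}{1+(h_{ii}-h_{jj})^2}.
$$

We claim that $T_F/T\to\nu/\nu_F$ as $\epsilon\to0$.

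Let $X=\mathcal L^{-1}\mathbf 1\ge0$ and $\mu=\frac12\operatorname{Tr}X_{LL}$. Taking the trace of $\mathcal LX=\mathbf 1$ gives $\operatorname{Tr}X_{RR}=4$. The mixed block satisfies

$$(1+\mathrm iM)X_{LR}=\mathrm i\epsilon(X_{LL}U-UX_{RR}).$$

The generator of the isolated dimer $L$ has only multiples of the identity in its kernel. The $LL$ equation therefore gives $X_{LL}=\mu\mathbf 1+O(1+\epsilon^2\mu)$. Its trace gives

$$1=\epsilon\operatorname{Im}\operatorname{Tr}(U^{\mathsf T}X_{LR})=\epsilon^2\mu\nu+O(\epsilon^2+\epsilon^4\mu).$$

Hence $G[\mathbf 1]\sim2/(\epsilon^2\nu)$. In the hopping model, the rates between the dimers sum to $2\epsilon^2\nu_F$, and the same balance gives $G_F[\mathbf 1]\sim2/(\epsilon^2\nu_F)$. This proves the claim.

Now fix $\beta_0>0$. Let $\sigma_{x,y,z}$ be the Pauli matrices and $|\pm\rangle$ the eigenvectors of $\sigma_x$. In each example below, Eq. (7) gives $\beta\le\beta_0+O(\epsilon)$.

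1. Take $h_L=\Delta+\beta_0\sigma_x/2$, $h_R=\beta_0\sigma_x/2$ and $U=|+\rangle\langle-|$. Then $MU=(\Delta+\beta_0)U$, so
$$\frac\nu{\nu_F}=\frac{1+\Delta^2}{1+(\Delta+\beta_0)^2}.$$
This equals $\Phi(\beta_0)$ at $\Delta=-\sqrt{\Phi(\beta_0)}$, and $1/\Phi(\beta_0)$ at $\Delta=1/\sqrt{\Phi(\beta_0)}$.

2. Take $h_L=h_R=\beta_0\sigma_x/2$ and $U=\sigma_z$. The graph is a square and $M^2U=\beta_0^2U$. Thus $\nu/\nu_F=1/(1+\beta_0^2)$.

3. Take $h_{L,R}=(\beta_0\sigma_x\pm\Delta\sigma_z)/2$ and $U=\mathbf 1$, again a square. Here $MU=\Delta\sigma_z$ and $M^3U=(\Delta^2+\beta_0^2)MU$. Thus
$$\frac\nu{\nu_F}=\frac{(1+\beta_0^2)(1+\Delta^2)}{1+\beta_0^2+\Delta^2},$$
which tends to $1+\beta_0^2$ as $\Delta\to\infty$.

Continuity in $\beta_0$ shows that all four bounds are optimal.

### C. Transfer times in FMO

*Classical walk.* Let $u=10^{-3}(68,60,0,59,72,72,69)$. For $i=1,2,4,5,6,7$, the sums $\sum_jw_{ij}(u_i-u_j)$ are

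$$1.0722,\quad1.0793,\quad1.1181,\quad1.1265,\quad1.0435,\quad1.0881 .$$

All exceed 1, and $T_3^{\rm cl}=0.07$. The maximum principle gives $T_i^{\rm cl}\le0.07+u_i$. Hence $T_6^{\rm cl}\le0.142$ and $7T^{\rm cl}\le0.89$.

*Incoherent schemes.* Put $\tau=T^{\rm cl}-0.07$, so that $0<\tau<0.07$, and put $C=\omega+2(1-\omega)^2/\omega$. Apply Eq. (5) with $p=\mathbf 1$ and $u_i=T_i^{\rm cl}-0.07$. Since $\Gamma_{ij}\ge\omega w_{ij}$, we have $\mathcal Q(u)\le7C\tau$, so $T\ge0.07/\omega+\tau/C$.

The inequality $1-1/C\le(1-\omega)/\omega$ reduces to $3\omega^2-3\omega+1\ge0$, which always holds. Hence

$$T-T^{\rm cl}\ge(0.07-\tau)(1-\omega)/\omega>0 .$$

Theorem 1(a) also gives $7T\le0.89/\omega$.

*Pure dephasing.* Here $g_i=\omega e_i$ with $e=(200,320,100,110,270,420,230)$. Put $\lambda=\omega/(1-\omega)^2$ and $a_{ij}=4H_{ij}^2/(e_i+e_j)$. For $u_3=0$,

$$\lambda\,\mathcal Q(u)=\sum_{i<j}a_{ij}(u_i-u_j)^2 .$$

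To two decimals, the $a_{ij}$ are:

| $i\backslash j$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| 1 | 70.89 | 0.33 | 0.25 | 0.19 | 1.02 | 0.36 |
| 2 | | 10.43 | 0.43 | 0.14 | 0.30 | 0.00 |
| 3 | | | 49.74 | 0.01 | 0.54 | 0.70 |
| 4 | | | | 61.76 | 1.52 | 52.81 |
| 5 | | | | | 35.54 | 0.00 |
| 6 | | | | | | 9.03 |

For $u=(8,8,0,4,5,6,5)$, we have $\sum_iu_i=36$ and $\lambda\mathcal Q(u)<1720$. Equation (5) gives

$$7T\ge0.49/\omega+0.75\lambda .$$

The first term exceeds 0.89 for $\omega\le1/2$, and the second does for $\omega\ge1/2$. Their sum exceeds $0.89/\omega$ for $\omega\ge0.43$. This proves Theorem 3(a).

For (b), let $v$ be the indicator vector of $\{4,5,6,7\}$ and $\delta$ that of site 6. The matrix $G$ is symmetric with nonnegative entries. Every exciton is eventually absorbed, so $G_{36}=0.01/\omega$. By polarization,

$$
T_6\ge\frac{0.01}\omega+\frac{G[4\delta+v]-G[4\delta-v]}{16}. \tag{9}
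$$

For $u=(1,1,0,4,6,8,5)$, we have $(4\delta+v)\cdot u=55$ and $\lambda\mathcal Q(u)<1500$. Equation (5) gives

$$G[4\delta+v]\ge0.64/\omega+2\lambda .$$

Next apply Lemma 1(b) with $z=0$ and $A=\hat A/(2(1-\omega))$. The independent nonzero entries of $\hat A$ are

$$\hat A_{65}=2/78.3,\qquad\hat A_{54}=-1/76.6,\qquad\hat A_{67}=1/38.3 .$$

This gives $p=4\delta-v$ and

$$\|A\|^2=\lambda\,(4/a_{56}+1/a_{45}+1/a_{67})<0.24\lambda .$$

Let $Y=[\hat A,H]$. Its entries at $45,46,47,56,57,67$ have moduli below $2.5,\ 2.7,\ 0.4,\ 3.7,\ 2.2,\ 5.0$, respectively. The squares of its other entries above the diagonal sum to less than 1.3, and always $e_i+e_j\ge210$. Hence

$$\|[A,h]\|_*^2=\frac1\omega\sum_{i<j}\frac{Y_{ij}^2}{e_i+e_j}<\frac{0.11}\omega .$$

Equation (9) now gives $T_6\ge0.043/\omega+0.11\lambda$. Finally, $\omega(1-\omega)^2\le4/27$ implies $\lambda\ge27\omega^2/4$. By the arithmetic-geometric mean inequality,

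$$T_6\ge3\,(0.0215^2\times0.7425)^{1/3}\ge0.21 .$$

### D. Localization times in FMO

Let $y_i=x_i^2$. Since $m(0)=0$,

$$
m(t)\,\big(b(t)-1\big)=\int_0^t t'\,m''(t')\,dt' . \tag{10}
$$

Absorption does not change $x$, because site 3 and the sink are at the same distance.

*Pure dephasing.* Put $\epsilon=1-\omega$. Let $\mathcal A_\epsilon$ be the generator on the seven-site block together with the sink population. At $\epsilon=0$, zero is a semisimple eigenvalue. Its eigenspace is spanned by the populations other than that of site 3. All other eigenvalues are at most $-100$.

The spectral projection $\Pi_\epsilon$ onto the eigenvalues near zero is therefore analytic for small complex $\epsilon$ [16]. The first-order term of $\mathcal A_\epsilon\Pi_\epsilon$ vanishes, because the commutator maps populations to coherences. The second-order term is the hopping generator with rates $a_{ij}$, in which a jump to site 3 is absorbed at once. On observables it acts as

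$$(Ky)_i=\sum_ja_{ij}(y_j-y_i)\quad(i\ne3),\qquad(Ky)_3=0 .$$

Direct evaluation gives

$$Ky\approx(-687.3,\ 553.0,\ 0,\ -90.7,\ 156.4,\ 85.9,\ 163.6),\qquad(K^2y)_6\approx2238>0 .$$

Split $m=m_{\rm slow}+m_{\rm fast}$ using $\Pi_\epsilon$ and $1-\Pi_\epsilon$. For $\epsilon^2t\le1$,

$$m_{\rm slow}''(t)=\epsilon^4\big[(K^2y)_6+O(\epsilon)+O(\epsilon^2t)\big].$$

For small $\epsilon$, this is positive whenever $t\le c/\epsilon^2$, with $c>0$ fixed.

The function $m_{\rm fast}''(t)$ is analytic in $\epsilon$ and is $O(e^{-50t})$ uniformly on a small disc. Its Taylor coefficients through order $\epsilon^2$ agree with those of $m''(t)$. These follow from the first-order coherences

$$\rho_{6j}=\mathrm i\epsilon H_{6j}\,\frac{1-e^{-\eta_jt}}{\eta_j},\qquad\eta_j=\frac{e_6+e_j}2 .$$

Cauchy's estimate gives

$$m_{\rm fast}''(t)=2\epsilon^2\sum_{j\ne6}H_{6j}^2y_je^{-\eta_jt}+O(\epsilon^3e^{-50t}).$$

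Its contribution to Eq. (10) is at least $(c_1\epsilon^2-c_2\epsilon^3)\min(t^2,1)$, for constants $c_1,c_2>0$. So for small $\epsilon$ we have $b>1$ on $(0,c/\epsilon^2]$, and $t_{loc}\ge c/\epsilon^2$.

Conversely, $m(t)/t$ is nondecreasing up to $t_{loc}$. Since $m'(0)=0$, the expansion above gives $m(1)\ge c_3\epsilon^2$ with $c_3>0$. As $m\le25$, it follows that $t_{loc}\le25/(c_3\epsilon^2)$. This proves Theorem 3(c).

*Incoherent schemes.* Let $(K_0y)_i=\sum_jw_{ij}(y_j-y_i)$. Then

$$K_0y=(-1613,\ 360.3,\ -86.6,\ -58.1,\ 338.2,\ 682.4,\ 376.8).$$

In $\ddot\rho(0)$, the terms containing one commutator and one dissipator are off-diagonal and do not affect $m$. Both schemes therefore have

$$
\begin{aligned}
m''(0)&=2(1-\omega)^2\sum_{j\ne6}H_{6j}^2y_j+\omega^2(K_0^2y)_6\\
&=27769.08\,(1-\omega)^2-86935.62\,\omega^2 .
\end{aligned}
$$

By Eq. (10), $b-1$ has the sign of $m''(0)$ at small positive times. This sign changes from positive to negative at

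$$\omega_c=\Big(1+\sqrt{86935.62/27769.08}\Big)^{-1}=0.361\ldots$$

This proves Theorem 3(d).
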